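# The Normal/Superconducting Interface at Arbitrary κ: Exact Bounds and the Complete Large-κ Expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

The motion of a normal/superconducting interface depends on a surface tension and a kinetic coefficient, both functions of the Ginzburg-Landau parameter $\kappa$. Osborn and Dorsey computed them numerically and compared the results with approximate formulas. Here we treat both analytically, with proofs. We reduce the Ginzburg-Landau equations to a deformed Painlevé II equation which obeys a maximum principle, and obtain the large-$\kappa$ expansions to all orders. The first correction to the surface tension is $\sqrt2(\ln\kappa+C)/6\kappa^2$, with $C$ in closed form. The coefficient of the logarithm is half of that implied by an earlier formal calculation. For the expansions about $\kappa=0$ and $\kappa=1/\sqrt2$ we give explicit remainder bounds valid at every $\kappa$. Finally, we prove that the kinetic coefficient changes sign at exactly one value of $\kappa$, whatever the conductivity.

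## I. INTRODUCTION

A superconductor quenched into the Meissner state expels flux by moving the walls between its normal and superconducting regions. For thin walls, time-dependent Ginzburg-Landau theory reduces to a free-boundary problem [1,2]. The field at a wall then differs from the critical field by one term proportional to the curvature and another proportional to the velocity. Their coefficients are the surface tension and the kinetic coefficient.

Both are fixed by the planar equilibrium wall. With $a=\kappa^{-2}$, its order parameter $F$ and vector potential $Q$ obey

$$aF''=(Q^2+F^2-1)F,\qquad Q''=F^2Q. \tag{1.1}$$

The wall is the solution with $F'<0<Q'$ for which $(F,Q)\to(1,0)$ as $x\to-\infty$ and $(F,Q')\to(0,1/\sqrt2)$ as $x\to\infty$. It has the first integral

$$aF'^2+Q'^2=U(F,Q)\equiv F^2Q^2+\tfrac12(1-F^2)^2. \tag{1.2}$$

In terms of the integrals $I_1$ and $I_2$ of Ref. [3], we set

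$$P=\frac{I_1}{\kappa^2}=2a\int F'^2dx,\qquad N=\frac{I_2}{\kappa^2}=\int(\sqrt2Q'-2Q'^2)\,dx=2\int F^2Q^2dx. \tag{1.3}$$

The dimensionless surface tension $\sigma\equiv\bar\sigma_{\rm ns}$ and kinetic coefficient are

$$\sigma=P-N,\qquad \bar\Gamma^{-1}=I_1-\Sigma I_2, \tag{1.4}$$

where $\Sigma>0$ is the dimensionless normal-state conductivity. At $\kappa_c=1/\sqrt2$ the wall solves $\sqrt2F'=-FQ$ and $\sqrt2Q'=1-F^2$. Then $Q^2=F^2-1-\ln F^2$, and [1,3]

$$\sigma(\kappa_c)=0,\qquad I_1(\kappa_c)=I_2(\kappa_c)=J\equiv\frac1{\sqrt2}\int_0^1\sqrt{w-1-\ln w}\,dw\approx0.388. \tag{1.5}$$

Osborn and Dorsey [3] tabulated $I_1$ and $I_2$ and tested three approximations to $\sigma$: $0.943\kappa^{-1}-0.880\kappa^{-1/2}$ at small $\kappa$, $J(1/2\kappa^2-1)$ near $\kappa_c$, and the constant $-\frac43(\sqrt2-1)$ at large $\kappa$. They also plotted the neutral stability curve, on which $\bar\Gamma^{-1}=0$.

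At small $\kappa$, the matched expansions of Mishonov [4] and of Boulter and Indekeu [5] give $1.028$ in place of $0.880$, followed by a term $-0.133\kappa^{1/2}$. The analogous limit for binary condensates is treated rigorously in Ref. [6]. The wall itself is studied in Ref. [7], and its role in giant vortices in Ref. [8].

Less is known at large $\kappa$. The closest work is that of Van Schaeybroeck [9], who applied the Painlevé boundary layer of trapped condensates [10] to binary mixtures. He remarked that the corrections for a superconductor can be extracted from his Eq. (24). Doing so gives $(\sqrt2/3)\kappa^{-2}\ln\kappa$. Rigorous expansions of this layer exist for a single field in a prescribed trap [11,12], but here the potential $Q^2-1$ responds to the order parameter.

In this paper we prove a large-$\kappa$ expansion to all orders, which begins

$$\sigma=-\frac43(\sqrt2-1)+\frac{\sqrt2}{6}\,\frac{\ln\kappa+C}{\kappa^2}+O(\kappa^{-8/3}), \tag{1.6}$$

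$$C=2\ln2-3\ln(1+\sqrt2)+\sqrt2-1-12\zeta'(-1)=1.1414\ldots, \tag{1.7}$$

where $\zeta$ is the Riemann zeta function. Section II develops two tools valid for every $\kappa$, a two-sided variational bound and a maximum principle. Section III derives the expansion, and gives explicit remainders in the other two regimes. Section IV proves that the neutral stability curve is strictly increasing. Section V discusses what remains open.

## II. ANALYTICAL METHODS

### A. Existence of the wall

Existence is due to Ref. [7]. Since Ref. [8] notes a restriction there to $\kappa<\sqrt2$, we include a shooting argument for all $\kappa$.

The unstable manifold of the superconducting state is locally a graph over $(F,Q)$, and Eq. (1.2) holds on it. Consider its orbits with $(1-F,Q)=\delta(\cos\vartheta,\sin\vartheta)$ at $x=0$, where $\delta$ is small and $0\le\vartheta\le\pi/2$. For $\vartheta>0$ we have $Q,Q'>0$ and

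$$a(F')''=(Q^2+3F^2-1)F'+2FQQ'.$$

So $F'$ cannot have a local maximum equal to zero while $F>0$, nor a positive local maximum in $x\le0$. In particular, $F'(0)\le0$ implies $F'<0$ for $x<0$.

Call $\vartheta$ *low* if $F'<0$ on some interval $[0,x_0]$ with $F(x_0)<0$. Call it *high* if $F>0$ on some interval $[0,x_0]$ with $F'(x_0)>0$. These sets are open and disjoint. The angle $0$ gives the tanh kink and is low. The angle $\pi/2$ is high, because $F(0)=F(-\infty)$ forces $F'(0)>0$.

Some angle is therefore neither. Its orbit has $F>0>F'$ throughout, since $F$ and $F'$ cannot vanish together, and so exists for all $x$. The convex function $Q$ tends to infinity, at most exponentially. Hence $F$ decays faster than any exponential, and Eq. (1.2) gives $Q'\to1/\sqrt2$. Uniqueness is shown in Sec. II C.

### B. Variational bounds

Fix a wall with parameter $\kappa_0$ and integrals $P_0,N_0$. Along it write $\kappa_0^{-2}F'^2=A(F)$ and $Q'^2=B(Q)$. For all $0\le\tilde F\le1$ and $\tilde Q\ge0$,

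$$A(\tilde F)+B(\tilde Q)\le U(\tilde F,\tilde Q). \tag{2.1}$$

To see this, note that $\partial_{\tilde Q}(U-B)=2\tilde Q(\tilde F^2-F^2)$, with $F$ evaluated where $Q=\tilde Q$. Since $F$ decreases with $Q$, the minimum of $U-B$ over $\tilde Q$ lies on the wall. There it equals $A$, by Eq. (1.2). This is a duality inequality of the kind used in optimal transport; see Ref. [13] for the related convexity of front problems.

For any $\kappa$ and any monotone trial pair running from $(1,0)$ to $(0,\infty)$, define

$$E_\kappa=\int\big(a\tilde F'^2+\tilde Q'^2+U-\sqrt2\tilde Q'\big)dx,\qquad \mathcal L_\kappa=\int\Big[2\sqrt{U\,(a\,d\tilde F^2+d\tilde Q^2)}-\sqrt2\,d\tilde Q\Big].$$

The arithmetic-geometric mean inequality, Eq. (2.1) and the Cauchy-Schwarz inequality give

$$E_\kappa\ge\mathcal L_\kappa\ge\frac2\kappa\int_0^1\sqrt A\,dF-\int_0^\infty(\sqrt2-2\sqrt B)\,dQ=\frac{\kappa_0}{\kappa}P_0-N_0. \tag{2.2}$$

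The wall at $\kappa$ has $E_\kappa=\mathcal L_\kappa=\sigma(\kappa)$. Taking $\kappa_0=\kappa$ shows that it minimizes both functionals.

Now put $\kappa_0/\kappa=1+h$. Inserting the dilated wall $F(x/b)$, $bQ(x/b)$ of parameter $\kappa_0$ into $E_\kappa$ gives

$$\sigma(\kappa)\le\frac{P_0}2\left[\frac{(1+h)^2}{b}+b\right]+\frac{N_0}2(b^3-3b). \tag{2.3}$$

Equation (2.2) and the case $b=1$ yield, for all $\kappa$ and $\kappa_0$,

$$0\le\sigma(\kappa)-\sigma(\kappa_0)-P_0h\le\tfrac12P_0h^2. \tag{2.4}$$

Thus $\sigma$ is a convex function of $1/\kappa$ with a locally Lipschitz derivative. It obeys the Hellmann-Feynman relations

$$P=-\kappa\frac{d\sigma}{d\kappa},\qquad N=-\frac{d(\kappa\sigma)}{d\kappa}. \tag{2.5}$$

### C. A maximum principle

Take $V=1-Q^2\in(-\infty,1)$ as the independent variable and $M=\frac12-Q'^2$ as the unknown. Then

$$M_V=F^2>0,\qquad M_{VV}=-\frac{FF'}{QQ'}>0,\qquad M(-\infty)=0,\qquad M(1)=\tfrac12.$$

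Equations (1.2) and (1.3) become

$$\mathcal G[M]\equiv a(1-V)(1-2M)\frac{M_{VV}^2}{M_V}-M_V^2+2VM_V-2M=0, \tag{2.6}$$

$$\sqrt2N=\int_{-\infty}^1\Psi\,dV,\qquad\Psi=\frac{1-\sqrt{1-2M}}{\sqrt{1-V}}. \tag{2.7}$$

Let $\tilde M$ be continuous for $V\le1$ and twice continuously differentiable for $V<1$. Suppose that for some $\delta\ge0$:

1. $\tilde M(-\infty)=0$ and $|\tilde M(1)-\frac12|\le\delta$;
2. $|\mathcal G[\tilde M]|\le2\delta$ wherever $\tilde M_V>0$;
3. $\tilde M_{VV}\ge0$ wherever $\tilde M>\delta$.

Then, for every $\kappa$,

$$\sup_V|M-\tilde M|\le\delta. \tag{2.8}$$

Indeed, if $M-\tilde M$ exceeded $\delta$ it would have an interior maximum. At that point $\tilde M_V=M_V>0$, $\tilde M_{VV}\ge M_{VV}>0$ and $1-2\tilde M>1-2M>0$. Hence $\mathcal G[\tilde M]\ge2(M-\tilde M)>2\delta$, a contradiction. At a minimum below $-\delta$ we would have $\tilde M>\delta$, and so $0\le\tilde M_{VV}\le M_{VV}$. The same comparison then gives $\mathcal G[\tilde M]<-2\delta$.

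The case $\delta=0$ shows that the wall is unique up to translation.

## III. SURFACE TENSION

### A. Small $\kappa$

We introduce

$$\epsilon=\frac\kappa{\sqrt2},\quad y=-\sqrt\epsilon\,x,\quad u=\frac F{\sqrt\epsilon},\quad v=\sqrt{2\epsilon}\,Q,\quad p=1-\epsilon u^2,\quad W=p-u_y,$$

without assuming that $\epsilon$ is small. The equations become

$$u_{yy}=(v^2-2\epsilon p)u,\qquad v_{yy}=u^2v,\qquad u_y^2+v_y^2=u^2v^2+p^2, \tag{3.1}$$

and they imply $W_y=u(2\epsilon W-v^2)$. Define $g$ by

$$\sigma=\frac2{3\epsilon}-\frac{g(\epsilon)}{\sqrt\epsilon}. \tag{3.2}$$

We have $\sqrt\epsilon N=\int u^2v^2dy$ and, integrating by parts,

$$\sqrt\epsilon P=\int u_y^2\,dy=\frac2{3\sqrt\epsilon}+\int uW_y\,dy.$$

Therefore $g=2\int u^2v^2dy-2\epsilon\int u^2W\,dy$. Equation (2.5) reads $\frac12g+\epsilon g'=\int u^2v^2dy$, so

$$g'(\epsilon)=\int u^2W\,dy. \tag{3.3}$$

To bound this integral, let $\tau=\int_{-\infty}^yu\,dy$ and denote $d/d\tau$ by a dot. Then $\dot W=2\epsilon W-v^2$, with $W=1$ at $\tau=0$ and $W\to0$ as $\tau\to\infty$. Hence

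$$W(\tau)=\int_0^\infty e^{-2\epsilon\tau'}v^2(\tau+\tau')\,d\tau'>0. \tag{3.4}$$

It follows that $0<u_y<p$, and the first integral gives $-\dot v>v$. So $e^{2\tau}v^2$ decreases. By Eq. (3.4) so does $e^{2\tau}W$, which means $d\tau\le|dW|/2W$. Furthermore,

$$\frac{d(u^2)}{d\tau}=2(1-\epsilon u^2-W)\le2(1-W), \tag{3.5}$$

and integration gives $u^2\le W-1-\ln W$. Consequently

$$0<g'=\int uW\,d\tau\le\frac12\int_0^1\sqrt{W-1-\ln W}\,dW=\frac J{\sqrt2}. \tag{3.6}$$

In particular $g$ has a limit at $\epsilon=0$. With $c_0=2^{1/4}g(0)$ we obtain, **for every $\kappa>0$**,

$$\sigma=\frac{2\sqrt2}{3\kappa}-\frac{c_0}{\sqrt\kappa}-\theta(\kappa)\sqrt\kappa,\qquad0<\theta(\kappa)\le2^{-3/4}J\approx0.231. \tag{3.7}$$

The constant $c_0$ is the one evaluated as $1.028$ in Refs. [4,5]. Since $g(\frac12)=2\sqrt2/3$, Eq. (3.6) already shows that $c_0>0.95$. This excludes the value $0.880$, which results from holding $F$ at its zeroth-order profile.

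### B. Large $\kappa$

**The inner series.** Put

$$\ell=(2a)^{1/3},\qquad V=-\ell s,\qquad M=2\ell^2R,\qquad R(s)=\int_s^\infty\phi^2.$$

In this subsection primes denote $d/ds$. Equation (2.6) gives $\mathcal G=4\ell^2\mathcal E$, where

$$\mathcal E=D\phi'^2-\phi^4-s\phi^2-R,\qquad D=(1+\ell s)(1-4\ell^2R). \tag{3.8}$$

The derivative of $\mathcal E$ vanishes if

$$D\phi''+\tfrac12D'\phi'=s\phi+2\phi^3. \tag{3.9}$$

At $\ell=0$ this is the second Painlevé equation. Let $q$ be its Hastings-McLeod solution, and let $R_0=\int_s^\infty q^2=q'^2-sq^2-q^4$. We use three published facts.

First [14], $q>0>q'$ and $q\sim{\rm Ai}(s)$ as $s\to\infty$. As $t=-s\to\infty$, $q\sim\sqrt{t/2}\,(1-\frac18t^{-3}+\cdots)$, a series in $t^{-3}$ which may be differentiated termwise.

Second, $\inf_s(s+6q^2)>0$ (Ref. [11], Lemma 2.2).

Third, as $T\to\infty$,

$$\int_{-T}^\infty R_0\,ds=\frac{T^3}{12}+\frac{\ln T}8-\frac{\ln2}{24}-\zeta'(-1)+o(1). \tag{3.10}$$

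This is the tail of the Tracy-Widom distribution. Its constant was conjectured in Ref. [15] and proved in Ref. [16].

We construct formal series $\phi=\sum\ell^n\phi_n$ and $R=\sum\ell^nR_n$ solving Eq. (3.9), with $\phi_0=q$ and the following properties:

- As $s\to\infty$, $\phi_n$ and each of its derivatives are $O(s^\nu q)$ for some $\nu$.
- As $t\to\infty$, $\phi_n$ has a termwise differentiable expansion in the powers $t^{1/2-k}$, $k=0,1,\ldots$

Suppose this has been done through order $n-1$. Then $\mathcal E$ vanishes through that order, since it is constant and tends to zero as $s\to\infty$. Solving Eq. (3.8) recursively for $R$ shows that $R_0,\ldots,R_{n-1}$ have expansions in the powers $t^{2-k}$, with no logarithms. The next order of Eq. (3.9) is

$$L\phi_n=f_n,\qquad L=\frac{d^2}{ds^2}-s-6q^2, \tag{3.11}$$

where $f_n$ involves only earlier terms. It is $O(s^\nu q)$ as $s\to\infty$. Since the coefficients of $D$ are $O(t^3)$, it has an expansion in the powers $t^{3/2-k}$ at the other end.

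Because $s+6q^2\sim2t$, Eq. (3.11) has a unique formal solution in the powers $t^{1/2-k}$. Subtract a smooth function which has this expansion and vanishes for $s>0$. The remaining source decays faster than any power, and the second fact gives a unique bounded solution for it. The maximum principle bounds this solution by a multiple of any negative power of $t$ on the left. On the right it bounds it by a multiple of $s^{\nu+1}q$, because $-L(s^{\nu+1}q)\ge s^\nu q$ for large $s$. The equation then bounds the derivatives, which completes the induction.

**The outer series.** With $M=\frac12V^2+\mu$, Eq. (2.6) becomes

$$a(1-V)(1-V^2-2\mu)(1+\mu_{VV})^2=(V+\mu_V)(\mu_V^2+2\mu). \tag{3.12}$$

Substituting $\mu=\sum_{j\ge1}a^j\mu_j$ expresses $2V\mu_j$ as a polynomial in $V$, the earlier terms and their derivatives. By induction, $\mu_j$ is a rational linear combination of $V^{2-3j},\ldots,V^2$, and it is divisible by $(1-V)^2$. The first two terms are

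$$\mu_1=\frac{(1-V)^2(1+V)}{2V},\qquad\mu_2=\frac9{8V^4}-\frac5{4V^3}-\frac7{4V^2}+\frac3V-\frac78-\frac{3V}4+\frac{V^2}2. \tag{3.13}$$

Under the substitution $V=\ell t$, $a=\ell^3/2$, this series coincides with the large-$t$ expansion of the inner one. To prove this, write $R=t^2/4+\rho$. Both series solve

$$D\,(\tfrac12+\rho_{tt})^2=2(t+2\rho_t)(\rho_t^2+\rho),$$

and both have $\rho=O(1/t)$ at order $\ell^0$. Suppose they first differed by $c\,\ell^nt^k$, taking the lowest $n$ and then the highest $k$. Subtracting the two equations would leave the uncancelled term $2c\,\ell^nt^{k+1}$. Hence $c=0$. In particular, the expansion of $R_n$ contains only the powers $t^{n+2-3j}$.

**The error.** Fix an integer $K$, and let $\tilde\phi=\sum_{n\le K}\ell^n\phi_n$ and $\tilde M=2\ell^2\int_s^\infty\tilde\phi^2$. The three hypotheses of Sec. II C hold with $\delta=O(\ell^{K+1})$:

1. At $V=1$, where $t=1/\ell$, the truncated series contains every monomial of each $a^j\mu_j$ with $3j\le K$. Since $\mu_j(1)=0$, we get $\tilde M(1)=\frac12+O(\ell^{K+1})$.
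2. The residual $\mathcal E$ is a polynomial in $\ell$ divisible by $\ell^{K+1}$. Its coefficients are bounded for $s\ge0$ and are $O(1+s^2)$ for $s<0$. Hence $\mathcal G[\tilde M]=O(\ell^{K+1})$ on the whole range $s\ge-1/\ell$.
3. The ratios $\phi_n/q$ and $\phi_n'/q'$ are bounded for $s\le1$ and are $O(s^\nu)$ beyond, for some $\nu\ge1$. For small $\ell$ we therefore have $\tilde M_{VV}=-4\tilde\phi\tilde\phi'>0$ when $s\le\ell^{-1/(2\nu)}$. For larger $s$, $\tilde M$ is smaller than any power of $\ell$.

Equation (2.8) now gives an expansion which is uniform across the entire wall:

$$M(V)=2\ell^2\sum_{n=0}^K\ell^nR_n(-V/\ell)+O(\ell^{K+1}),\qquad V\le1. \tag{3.14}$$

**Integration.** We split the integral (2.7) at $V=\pm\ell^{1/2}$.

The left part is smaller than any power of $\ell$. Indeed, there $\Psi\le2M$, and $M$ is that small by Eq. (3.14). For the infinite tail, Eq. (2.6) gives $M_{VV}\ge\kappa M_V$ when $V\le-1$, so $\int_{-\infty}^{-1}M\,dV\le M(-1)/\kappa$.

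In the middle part we expand at fixed $s$:

$$\Psi\sim\sum_{n\ge2}\ell^n\psi_n(s),\qquad\psi_2=2R_0,\qquad\psi_3=2R_1-sR_0.$$

The $n$th term is uniformly $O(\ell^{n/2})$.

In the right part, Eq. (3.14) allows us to replace $M$ by the outer series, whose $j$th term is $O(\ell^{3j/2})$. This holds up to $V=1$, because an error $\delta$ in $M$ changes $\Psi$ by at most $\sqrt{2\delta/(1-V)}$. Thus

$$\Psi=\frac1{\sqrt{1-V}}-\sqrt{1+V-\frac{2\mu}{1-V}}\sim\sum_{j\ge0}a^j\Psi_j(V).$$

Let $r_j$ be the coefficient of $1/V$ in the Laurent series of $\Psi_j$ at $0$. It is a rational number.

The Laurent series of the $\Psi_j$ and the large-$t$ series of the $\psi_n$ are rearrangements of one double series. Their contributions at the splitting point therefore cancel term by term, except that the $1/V$ terms leave $r_ja^j\ln(1/\ell)$. We obtain

$$\sqrt2N\sim\sum_{j\ge0}a^j\left[{\rm fp}\!\int_0^1\Psi_j\,dV+r_j\ln\frac1\ell\right]+\sum_{n\ge2}\ell^{n+1}\,{\rm fp}\!\int_{-\infty}^\infty\psi_n\,ds. \tag{3.15}$$

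Here fp denotes the constant left after powers and logarithms of the lower cutoff are discarded.

By Eq. (2.5), integration in $\kappa$ gives $\kappa\sigma$ up to a constant. Since $N=N(\infty)+O(\kappa^{-2}\ln\kappa)$ and $P=\sigma+N$, that constant equals $\lim\kappa P$. Now $\kappa P=2\int_0^1\sqrt A\,dF$, and Eq. (2.1) at $\tilde Q^2=1-\tilde F^2$ gives $A(F)\le M(F^2)-\frac12F^4$. This tends to zero uniformly by Eq. (3.14), so the constant vanishes. **To all orders, therefore,**

$$\sigma\sim-N(\infty)+\sum_{n\ge3}b_n\kappa^{-2n/3}+\ln\kappa\sum_{j\ge1}d_j\kappa^{-2j},\qquad d_j=\frac{\sqrt2\,r_j}{3(2j-1)}. \tag{3.16}$$

The $b_n$ follow from Eq. (3.15) by termwise integration. No higher power of $\ln\kappa$ occurs, and every $d_j$ is a rational multiple of $\sqrt2$.

**The first coefficients.** The term $j=0$ gives $N(\infty)=\frac43(\sqrt2-1)$. Next,

$$\Psi_1=\frac{(1-V)\sqrt{1+V}}{2V},\qquad r_1=\frac12,\qquad{\rm fp}\!\int_0^1\Psi_1\,dV=\ln\frac2{1+\sqrt2}+\frac{\sqrt2-2}3.$$

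By Eq. (3.10), the term $n=2$ contributes $-a[\frac16\ln2+4\zeta'(-1)]$ to $\sqrt2N$. Adding these results,

$$N=\frac43(\sqrt2-1)+\frac{\sqrt2}6\,\frac{\ln\kappa+C-1}{\kappa^2}+O(\kappa^{-8/3}), \tag{3.17}$$

with $C$ as in Eq. (1.7). Integration proves Eq. (1.6).

For the term $n=3$ we use the identities

$$L\phi_1=-sq''-\tfrac12q',\qquad L(sq'+q)=3sq,\qquad3q'^2=3R_0-(sR_0)'+(qq')'.$$

Integrating by parts, with all integrals understood as finite parts,

$$\int R_1=2\int sq\phi_1=-\frac23\int(sq'+q)(sq''+\tfrac12q')=\int sq'^2=\frac43\int sR_0.$$

The boundary terms contain only powers $t^k$ with $k\equiv1\pmod3$, so they leave no constant. Hence

$$b_4=2^{5/6}\lim_{T\to\infty}\left[\int_{-T}^\infty sR_0\,ds+\frac{T^4}{16}+\frac T8\right]. \tag{3.18}$$

Finally,

$$\Psi_2=\frac1{(1-V)\sqrt{1+V}}\left[\mu_2+\frac{\mu_1^2}{2(1-V^2)}\right]$$

has $r_2=189/128$, so $d_2=21\sqrt2/128$.

Equations (1.6) and (3.17) show that $P\simeq(\sqrt2/3)\kappa^{-2}\ln\kappa$. This is the term extracted from Ref. [9], where the gradient energy of the layer is added with the other field held fixed. The response of that field changes $N$ at the same order and cancels half of it.

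### C. The neighborhood of $\kappa_c$, and comparison with numerical results

Setting $\kappa_0=\kappa_c$ and $P_0=2J$ in Eq. (2.4) bounds the error of the formula of Ref. [1]. Collecting the three regimes, we have

$$\begin{aligned}
&0<\frac{2\sqrt2}{3\kappa}-\frac{c_0}{\sqrt\kappa}-\sigma\le2^{-3/4}J\sqrt\kappa&&(\text{all }\kappa),\\
&0\le J\Big(\frac1{2\kappa^2}-1\Big)-\sigma\le J\Big(\frac1{\sqrt2\kappa}-1\Big)^2&&(\text{all }\kappa),\\
&\sigma=-\frac43(\sqrt2-1)+\frac{\sqrt2(\ln\kappa+C)}{6\kappa^2}+\frac{b_4}{\kappa^{8/3}}+\frac{b_5}{\kappa^{10/3}}+\frac{21\sqrt2\ln\kappa}{128\,\kappa^4}+O(\kappa^{-4})&&(\kappa\to\infty).
\end{aligned}\tag{3.19}$$

The second line accounts for the wide range of validity noticed in Ref. [3]. It limits the error to $0.067$ at $\kappa=0.5$ and to $0.034$ at $\kappa=1$. The tabulated values give errors of $0.050$ and $0.022$.

Table I compares the closed-form terms at large $\kappa$ with the published data. The formulas contain no fitted parameter.

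**TABLE I.** Equations (1.6) and (4.1), without their remainders, against the numerical results of Ref. [3]. The limiting value of $\sigma$ is $-0.5523$.

| $\kappa$ | $\sigma$, formula | $\sigma$, Ref. [3] | $I_1$, formula | $I_1$, Ref. [3] | $I_2$, formula | $I_2$, Ref. [3] |
|---|---|---|---|---|---|---|
| 5.5 | −0.5301 | −0.529 | 1.11 | 1.16 | 17.14 | 17.2 |
| 10 | −0.5442 | −0.544 | 1.39 | 1.43 | 55.80 | 55.8 |

## IV. KINETIC COEFFICIENT

Since $I_1=\kappa^2(\sigma+N)$ and $I_2=\kappa^2N$, Eqs. (3.15) and (3.16) also give $\bar\Gamma^{-1}$ to all orders. The first terms are

$$\begin{aligned}
I_1&=\frac{\sqrt2}3\big(\ln\kappa+C-\tfrac12\big)+O(\kappa^{-2/3}),\\
I_2&=\frac43(\sqrt2-1)\kappa^2+\frac{\sqrt2}6(\ln\kappa+C-1)+O(\kappa^{-2/3}).
\end{aligned}\tag{4.1}$$

The neutral stability curve is $1/\Sigma=I_2/I_1=N/P$. We now show that this ratio is strictly increasing for all $\kappa$.

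The ratio is locally Lipschitz, so it suffices to show that its derivative is positive wherever $d^2\sigma/d\kappa^2$ exists. At such a point put $X=-\kappa\,dN/d\kappa$. By Eq. (2.5), the middle expression in Eq. (2.4) is $\frac12Xh^2+o(h^2)$, so $X\ge0$. Equation (2.5) also gives

$$\kappa\frac d{d\kappa}\frac NP=\frac{NP-X\sigma}{P^2}. \tag{4.2}$$

We prove $X\sigma<NP$ in three ranges.

**The range $\kappa\ge\kappa_c$.** Here $\sigma\le0$, so the inequality is immediate.

**The range $\kappa_c/3<\kappa<\kappa_c$.** Put $b=1+\beta h$ in Eq. (2.3) and expand to second order in $h$. This gives $X\le P(1-\beta)^2+3N\beta^2$, and the best choice of $\beta$ yields

$$X\le\frac{3PN}{P+3N}. \tag{4.3}$$

It follows that $X(P-N)<NP$ whenever $N>P/3$. Applying Eq. (2.2) to the wall at $\kappa_c$, whose tension is zero, shows that for every $\kappa$

$$N/P\ge\kappa/\kappa_c. \tag{4.4}$$

This settles the second range.

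**The range $\kappa\le\kappa_c/3$.** Here $\epsilon\le1/6$. In the variables of Sec. III A, the minimum principle for $\mathcal L_\kappa$ reads

$$-g(\epsilon)=\min\int\Big[\sqrt{u^2v^2+p^2}\,\sqrt{du^2+dv^2}+dv-p\,du\Big],$$

over monotone curves from $(0,\infty)$ to $(\epsilon^{-1/2},0)$.

As a trial curve at $\epsilon-\delta$, with $\delta>0$, take the wall at $\epsilon$ and extend it along the axis $v=0$. The added segment contributes nothing. On the wall, $p$ is replaced by $p+\delta u^2$. The second derivative of $\sqrt{u^2v^2+p^2}$ with respect to $p$ is $u^2v^2(u^2v^2+p^2)^{-3/2}$, which decreases with $p$. Taylor's theorem and Eq. (3.1) therefore give

$$-g(\epsilon-\delta)\le-g(\epsilon)+\delta\int u^2W\,dy+\frac{\delta^2}2\int\frac{u^6v^2}{p^2}\,dy.$$

The linear term is $\delta g'$, by Eq. (3.3). Hence

$$-\epsilon^2g''\le\int_0^\infty\Big(\frac1p-1\Big)^2uv^2\,d\tau. \tag{4.5}$$

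Since $\dot p=-2\epsilon u_y\ge-2\epsilon p$, we have $1/p-1\le e^{2\epsilon\tau}-1$.

To control the weight $uv^2$, note that $\ddot v=v-\dot u\dot v/u>0$. So $v^2$ is convex in $\tau$, and by Eq. (3.4) so is $W$. Thus $(1-W)/\tau$ decreases. Solving the linear equation in (3.5),

$$\frac{u^2}{\tau^2}=2\int_0^1e^{-2\epsilon\tau(1-z)}\,\frac{1-W(z\tau)}{\tau}\,dz,$$

so $u/\tau$ decreases as well. We showed in Sec. III A that $e^{2\tau}v^2$ decreases. The weight $uv^2$ is therefore a decreasing function times the probability density $4\tau e^{-2\tau}$.

Chebyshev's integral inequality, for one increasing and one decreasing function, now gives

$$-\epsilon^2g''\le\sqrt\epsilon N\int_0^\infty(e^{2\epsilon\tau}-1)^2\,4\tau e^{-2\tau}d\tau=\sqrt\epsilon N\left[\frac1{(1-2\epsilon)^2}-\frac2{(1-\epsilon)^2}+1\right].$$

The bracket increases with $\epsilon$ and equals $0.37$ at $\epsilon=1/6$. Since $N=(\sqrt\epsilon\,g)'$ and $g'>0$,

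$$X=\tfrac12N-\tfrac32\sqrt\epsilon\,g'-\epsilon^{3/2}g''\le0.87N. \tag{4.6}$$

As $0<\sigma<P$, this gives $X\sigma<NP$ and completes the proof.

The ends of the curve follow from Eqs. (3.6) and (4.1):

$$\frac{I_2}{I_1}\sim\frac{3c_0}{4\sqrt2}\sqrt\kappa\quad(\kappa\to0),\qquad\frac{I_2}{I_1}\sim\frac{(4-2\sqrt2)\,\kappa^2}{\ln\kappa+C-\frac12}\quad(\kappa\to\infty). \tag{4.7}$$

The ratio thus increases from $0$ to $\infty$. **For every $\Sigma>0$ there is exactly one $\kappa_*$ at which the kinetic coefficient vanishes.** The coefficient is positive below $\kappa_*$ and negative above it. Equation (4.4) adds the bound $\kappa_*\le1/(\sqrt2\,\Sigma)$, which is attained at $\Sigma=1$.

## V. DISCUSSION

We have obtained the surface tension and kinetic coefficient of the planar wall to all orders at large $\kappa$. The first correction is in closed form, and the coefficients of all the logarithms follow from an algebraic recursion. The proof rests on Eq. (2.6), for which a small residual implies a small error with a constant independent of $\kappa$. The other two approximations tested in Ref. [3] now have explicit remainders at every $\kappa$, once the small-$\kappa$ coefficient is corrected. The neutral stability curve plotted there is strictly increasing over its whole range.

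The series (3.16) is asymptotic, and we make no claim about its convergence. The coefficients $b_n$ with $n\ge4$ are given as explicit integrals, but we have not found closed forms for them or for $c_0$. Our results locate the change of sign of the kinetic coefficient. They do not decide whether a negative value produces an instability of the time-dependent equations.
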